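# Universal amplification of system-bath correlation effects in interacting many-body systems, and the cost of suppressing them

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ two-level atoms undergoing pure dephasing in a common bath, equilibrium system-bath correlations are known to produce a time scale proportional to $1/N$. We remove the restriction to pure dephasing. For any biased few-body Hamiltonian of bounded strength per atom, at any fixed coupling and nonzero temperature, we determine the correlated initial state up to a trace-norm error $O(N^{-1/2})$. Under a nonresonance condition we obtain the subsequent reduced dynamics with the same accuracy. The time scale $1/N$ proves to be universal, and the correlations also freeze tunneling. For pure dephasing we then show that storing an arbitrary collective state with $\pi$ pulses takes of order $N$ pulses, whereas $N^{1/3+\eta}$ general collective rotations suffice for every $\eta>0$.

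## I. INTRODUCTION

An open quantum system has usually been in contact with its bath long before an experiment begins. Preparing the system then leaves the bath out of equilibrium, an effect missed by a factorized initial condition. Chaudhry and Gong [1] showed that such system-bath correlations (SBCs) are amplified when $N$ atoms share one bath. Extending a single-spin solution [2], they found oscillations on a time scale $t_c\propto1/N$. They also concluded that dynamical decoupling (DD) becomes more demanding as $N$ grows.

Their solution requires the system Hamiltonian to commute with the coupling. Later work relaxed this requirement by expanding in the coupling strength [3–5] or by numerical propagation [6]. A finite-order expansion cannot follow the amplified regime, where the correlation-induced phase is proportional to $N$. Nonperturbative results exist for the equilibrium state [7] and for Zeno dynamics [8] when the coupling of a fixed system tends to infinity. They do not cover a growing number of atoms at fixed, possibly weak, coupling.

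Here we solve that problem for interacting atoms, with error bounds and without assuming integrability or permutation symmetry. We also determine how many pulses state protection requires, and show that pulses can be spaced much more widely than $t_c$. Two ingredients are borrowed. A displaced bath acts as a transient bias [9,10], and a strong field creates an approximate conservation law, which can be exhibited by Schrieffer–Wolff transformations [11]. In our problem the strong field must first be derived from the joint Gibbs state. It is also accompanied by an unbounded bath operator and a collective interaction of size $N^2$.

Section II states the general results and Sec. III gives examples. Section IV treats DD, and Sec. V is a summary. The proofs are in Appendices A–E.

## II. SYSTEM-BATH CORRELATION EFFECTS FOR $N$ INTERACTING ATOMS IN A COMMON BATH

With $\hbar=1$ and $J_z=\frac12\sum_i\sigma_i^z$, we take

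$$H=V+\chi J_z^2+H_B+2J_zB,\qquad H_B=\sum_k\omega_kb_k^\dagger b_k,\qquad B=\sum_k(g_k^*b_k+g_kb_k^\dagger).\tag{1}$$

Here $V=\sum_XV_X$, where $V_X$ is Hermitian and acts on a set $X$ of at most $d$ atoms, and $\sum_{X\ni i}\|V_X\|\le v$ for every atom $i$. Disorder and interactions on arbitrary graphs are allowed. The Hamiltonian of Ref. [1] has $V=\omega_0J_z+\delta J_x$, and was solved there for $\delta=\chi=0$.

The bath enters through

$$K(t)=\sum_k\frac{4|g_k|^2}{\omega_k}\cos\omega_kt,\qquad C=K(0),\qquad \Phi(t)=\int_0^tK(t')\,dt',$$

$$\Gamma(t)=\sum_k\frac{4|g_k|^2}{\omega_k^2}(1-\cos\omega_kt)\coth\frac{\beta\omega_k}{2}.$$

We make two assumptions:

$$a\equiv C-\chi>0,\qquad \langle\Uparrow|V|\Uparrow\rangle-\langle\Downarrow|V|\Downarrow\rangle\ge\epsilon N\quad(\epsilon>0),\tag{2}$$

where $|\Uparrow\rangle$ and $|\Downarrow\rangle$ are the fully polarized states. The model of Ref. [1] satisfies them for $\chi=0$, $\omega_0>0$, any $\delta$ and any nonzero coupling.

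Throughout, $N$ is large and the other parameters are fixed. The letter $c$ denotes positive constants that may change from line to line. They depend neither on $N$ nor on the number of modes, provided $\sum_k|g_k|^2(\omega_k^{-1}+\omega_k^4)$ stays bounded. We can therefore work with finitely many modes and pass to a continuum. The main example is the Ohmic density $\sum_k4|g_k|^2\delta(\omega-\omega_k)\to G\omega e^{-\omega/\omega_c}$, for which $K(t)=G\omega_c/(1+\omega_c^2t^2)$.

Let $\rho_B^{(l)}$ be the thermal state of the displaced bath $H_B+2lB$.

**Theorem 1 (preparation).** *Assume Eq. (2).*

*(a) The Gibbs state of $H$ is within $cN^{-1/2}$, in trace norm, of $|\Downarrow\rangle\langle\Downarrow|\otimes\rho_B^{(-N/2)}$.*

*(b) Let $|\psi\rangle\propto\bigotimes_i(|\!\downarrow\rangle+z_i|\!\uparrow\rangle)$ with $|z_i|\le1$. After a projective measurement with outcome $|\psi\rangle$, the bath state, proportional to $\langle\psi|e^{-\beta H}|\psi\rangle$, is within $cN^{-1/2}$ of $\rho_B^{(-N/2)}$.*

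Part (b) does not follow from (a), because the outcome can be exponentially unlikely. After this measurement, or after any trace-preserving operation on the atoms, the initial state is thus

$$\rho(0)=\sigma\otimes\rho_B^{(-N/2)}+O(N^{-1/2}),\tag{3}$$

where $\sigma$ is a state of the atoms.

For $V=0$, the state $\sigma\otimes\rho_B^{(-N/2)}$ evolves exactly as found in Ref. [1]. The block of $\sigma$ between the eigenvalues $m$ and $n$ of $J_z$ becomes

$$(\mathcal E_t[\sigma])_{mn}=\sigma_{mn}\,e^{-iN\Phi(t)(m-n)}\,e^{-i\theta(t)(m^2-n^2)}\,e^{-\Gamma(t)(m-n)^2},\qquad \theta(t)=\Phi(t)-at.\tag{4}$$

The first exponential is the amplified SBC factor.

For general $V$, write $V=\sum_{|q|\le d}V_q$ with $[J_z,V_q]=qV_q$. We call $q$ the charge. We consider states whose polarization is concentrated near some $s\in[-1,1]$:

$$\mathrm{Tr}(\sigma M^6)\le cN^3,\qquad M=J_z-sN/2.\tag{5}$$

Every product state has this property. Define

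$$\kappa(t)=(1+s)K(t)-sa,\qquad S(t)=\frac1{N\kappa(t)}\sum_{q\ne0}\frac{V_q}{q},$$

$$A_0(t)=\sum_{q\ge1}\left(\frac{[V_q,V_{-q}]}{qN\kappa(t)}+\frac{\chi\{V_q,V_{-q}\}}{N^2\kappa(t)^2}\right).\tag{6}$$

The operator $S$ is anti-Hermitian, and both $S$ and $A_0$ have norm $O(1)$ when $\kappa$ is bounded away from zero. Let $\mathcal U(t)$ be the propagator of $V_0+A_0(t)$. It acts on the atoms alone and conserves $J_z$.

**Theorem 2 (dynamics).** *Assume Eqs. (3) and (5), and let $|\kappa(t)|\ge\kappa_0>0$ on a fixed interval $[0,T]$. Then, uniformly on this interval and in trace norm,*

$$\rho_S(t)=e^{-S(t)}\,\mathcal U(t)\;\mathcal E_t\!\left[e^{S(0)}\sigma e^{-S(0)}\right]\mathcal U^\dagger(t)\,e^{S(t)}+O(N^{-1/2}).\tag{7}$$

For the Ohmic bath and $s\le0$, $\kappa(t)$ is a convex combination of the positive numbers $K(t)$ and $a$. The theorem then holds for every fixed $T$.

The physical picture is as follows. The bath-mediated interaction polarizes the atoms before the preparation, and they in turn displace the bath by an amount of order $N$. Afterwards the displaced bath contributes to a field $N\kappa(t)$, which pushes every term that changes $J_z$ out of resonance. What remains commutes with the coupling. The solvable map (4) therefore carries all the decoherence of the nonintegrable model, and the other factors in Eq. (7) involve only closed-system evolution.

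The condition $\chi<C$ cannot be omitted. For $V=\omega_0J_z$ and $\chi>C$, the Gibbs weight of $J_z=l$ contains $e^{-\beta(\chi-C)l^2}$. The bath displacement then stays bounded as $N$ grows.

## III. EXAMPLES OF AMPLIFIED CORRELATION EFFECTS BEYOND PURE DEPHASING

Appendix D derives three consequences of Theorem 2.

*A universal time scale.* Let $O_q$ be a bounded operator of charge $q$ on a fixed number of atoms, and let $C+s\chi\neq0$. For bounded $Nt$,

$$\langle O_q\rangle_t=e^{iqN(C+s\chi)t}\,\mathrm{Tr}(\sigma O_q)+O(N^{-1/2}).\tag{8}$$

For the factorized state $\sigma\otimes\rho_B^{(0)}$, the same formula holds with $C$ deleted. Thus SBCs rotate the atoms by the extra angle $t/t_c$, with $t_c=(NC)^{-1}$, whatever $V$ may be.

*Arbitrary tunneling.* Take $V=\omega_0J_z+\delta J_x$ and an Ohmic bath, and project the atoms onto the coherent state along $x$. For every $\delta$ and every $\chi<C$,

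$$\frac{2\langle J_x\rangle_t}{N}=e^{-\Gamma(t)}\cos^{N-1}\!\theta(t)\;\cos\!\big(\omega_0t+NG\arctan\omega_ct\big)+O(N^{-1/2})\tag{9}$$

on $[0,T]$. For $\chi=0$ the envelope survives until $t\sim N^{-1/6}$, so Eq. (9) follows about $N^{5/6}$ oscillations with vanishing error.

*Frozen populations.* In the same model, set $\chi=0$ and $\delta\ne0$, and prepare the coherent state along $y$. With SBCs, $|\langle J_z\rangle_t|\le cN^{1/2}$ throughout $[0,T]$. With a factorized initial state, $|\langle J_z\rangle_t|\ge cN^{3/4}$ at a time of order $N^{-1/4}$. Thus SBCs also have an amplified effect on populations, which pure dephasing cannot display.

## IV. SUPPRESSION OF CORRELATION EFFECTS WITH FEWER PULSES THAN ATOMS

We now return to the setting used for DD in Ref. [1]: a collective spin $N/2$ with $\delta=\chi=0$, an Ohmic bath, and instantaneous collective pulses. Equidistant pulses spaced by less than $t_c$ cost of order $N$ pulses per unit time. Uhrig's sequence (UDD) [12] was found in Ref. [1] to do better for one observable and one initial state. We ask for the cost of protecting every state.

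Fix a storage time $T$ and define

$$\mathrm{err}=\max_{|l|\le N/2}\ \sup_\sigma\|\rho_S(T)-\sigma\|_1,$$

where the initial state is $\sigma\otimes\rho_B^{(l)}$ and the net rotation of the pulses is undone at the end. In this model, any operation on the atoms turns the Gibbs state into a mixture of such states. An upper bound on $\mathrm{err}$ therefore covers every preparation.

**Theorem 3 (pulse counts).**

*(a) Any sequence of $N_d$ $\pi$ pulses about axes in the $xy$ plane with $\mathrm{err}\le1/10$ has $N_d\ge cN$. Conversely, the Carr–Purcell–Meiboom–Gill (CPMG) sequence with even $N_d$ gives $\mathrm{err}\le c(N/N_d)^2$.*

*(b) For every $\eta>0$, there is a sequence of at most $cN^{1/3+\eta}$ collective rotations with $\mathrm{err}\le c/N$. The sequence does not depend on the bath parameters.*

The lower bound in (a) holds for each $l$ separately, including $l=0$. The obstacle is the bath-mediated $J_z^2$ interaction. Pan, Song and Xi [13] observed for two qubits that simultaneous $\pi$ pulses do not remove it. We prove that no choice of $N_d$ pulse times reduces both this interaction and the dephasing exponent below $c/N_d^2$. Unlike the bounds of Ref. [14], this needs no minimum pulse separation.

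The sequence in (b) removes the SBC phase with short UDD blocks. It then varies the axis of the blocks so that the remaining interactions cancel. This combines concatenation [15] with rotational averaging, used at first order for large spins in Ref. [16]. The exponent $1/3$ arises because a block of length $\tau$ leaves a twist of order $\tau^3$, and the expansion parameter is $N\tau^3$.

## V. SUMMARY

The amplification found in Ref. [1] holds for a general class of interacting atoms, and Eq. (7) gives their reduced state to accuracy $N^{-1/2}$. For pure dephasing, the resulting errors can be suppressed in every state with $N^{1/3+\eta}$ pulses, although $\pi$ pulses alone require order $N$.

These results are asymptotic, and we have not optimized the constants. Theorem 2 does not cover zeros of $\kappa(t)$ or macroscopic superpositions of $J_z$. Theorem 3 assumes ideal pulses, and we do not know whether the exponent $1/3$ is optimal.

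## APPENDIX A: THE CORRELATED EQUILIBRIUM STATE

### 1. Expansion in paths

Label a basis state by the set $Y$ of up atoms, and put $n=|Y|$ and $\nu=\min(n,N-n)$. Up to a constant, $H=H_*+h_{J_z}$, where

$$h_l=H_B+2lB+Cl^2,\qquad H_*=V-\langle\emptyset|V|\emptyset\rangle+a\,n(N-n).$$

Each $h_l$ is unitarily equivalent to $H_B$.

Let $U(Y)=\langle Y|H_*|Y\rangle$, so that $U(\emptyset)=0$. The element $\langle Y|V|Y\rangle$ differs from its all-down value by at most $2vn$, and from its all-up value by at most $2v(N-n)$. With $\mu=\min(a/16,\epsilon/4)$, Eq. (2) therefore gives, for large $N$,

$$U(Y)\ge4\mu N\max(\nu,1)\qquad(Y\ne\emptyset).\tag{A1}$$

Expanding in the off-diagonal parts of the $V_X$,

$$e^{-\ell(H_*+h_{J_z})}=\sum_\gamma w_\gamma\,|Y_{\rm end}\rangle\langle Y_{\rm start}|\otimes\mathcal B_\gamma .\tag{A2}$$

A path $\gamma$ has duration $\ell$ and $r$ jumps, each labelled by a set $X$. The sum includes integration over the jump times. The weight $w_\gamma$ is $e^{-\int U}$ times the product of the amplitudes $-\langle Y'|V_X|Y\rangle$. The operator $\mathcal B_\gamma$ is the time-ordered exponential of $-\int h_{n-N/2}$.

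We claim that, for $\ell=\beta/2$ and $\ell=\beta$,

$$\sum_\gamma|w_\gamma|\,2^r\,e^{\frac12\int U}\le c,\tag{A3}$$

where both endpoints are summed over.

To prove this, let $\tilde w_\gamma$ be $e^{-\mu N\int\nu}$ times the product of the doubled moduli of the amplitudes. Call a jump *fresh* if $\nu\le N/2-d$ and $X$ contains no atom of the minority orientation. A fresh jump strictly increases $\nu$. Put $b=3\cdot2^{d+1}v$ and take $N\ge6d$. From any configuration, the doubled moduli sum to at most $bN$ over all jumps, and to at most $b\nu$ over nonfresh jumps.

Integrating a holding time at level $\nu\ge1$ over $(0,\infty)$ gives $1/(\mu N\nu)$. A hold followed by a fresh jump therefore contributes at most $b/(\mu\nu)$. A hold followed by a nonfresh jump contributes at most $b/(\mu N)$. A run of $j$ fresh jumps contributes at most $(b/\mu)^j/j!$, and these bounds sum to $L=e^{b/\mu}$.

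It follows that stretches starting and staying at $\nu\ge1$ until their last jump, with exactly $p$ nonfresh jumps, have total weight at most

$$L\,(Lb/\mu N)^p.\tag{A4}$$

A return to $\nu=0$ needs a nonfresh jump. Now fix the starting configuration and cut a path at its visits to $\nu=0$.

- The initial stretch contributes at most $2L$.
- Each complete excursion contributes at most $bN\cdot c/N=c$ per unit of departure time. Any number of them contribute at most $e^{c\beta}$.
- A final unfinished excursion contributes at most $bN\cdot2L/(\mu N)$. Here we integrate over its last holding time in place of its departure time.

Hence $\sum\tilde w_\gamma\le c$ for a fixed starting point and any duration up to $\beta$. By Hermiticity the same holds for a fixed endpoint.

The summand of Eq. (A3) is at most $\tilde w_\gamma e^{-\mu N\int\nu}$. For large $N$, Jensen's inequality gives

$$e^{-\mu N\int\nu}\le e^{-(\ln N/\ell)\int\nu}\le\frac1\ell\int_0^\ell N^{-\nu(u)}du .$$

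Cutting each path at time $u$ bounds the sum in Eq. (A3) by $c^2\sum_YN^{-\nu(Y)}\le2c^2(1+1/N)^N$. This proves the claim.

### 2. Separating the bath

Let $Z_B=\mathrm{Tr}\,e^{-\beta H_B}$. The standard Gaussian influence functional [9] gives

$$\mathrm{Tr}\,\mathcal Te^{-\int_0^\beta h_{l(u)}du}=Z_B\exp\Big(-\frac12\iint\Lambda(u-u')\,[l(u)-l(u')]^2\,du\,du'\Big),$$

where

$$\Lambda(u)=2\sum_k|g_k|^2\frac{\cosh\omega_k(\beta/2-|u|)}{\sinh(\beta\omega_k/2)}\ge0,\qquad\int_0^\beta\Lambda(u-u')\,du'=C .$$

Since $l=n-N/2$ and $n\ge0$, this trace lies between $Z_B(1-C\int n^2)$ and $Z_B$.

Put $\mathcal B_\downarrow=e^{-\beta h_{-N/2}/2}$. For a path of duration $\beta/2$, apply these bounds to $\mathrm{Tr}\,\mathcal B_\gamma^\dagger\mathcal B_\gamma$ and $\mathrm{Tr}\,\mathcal B_\downarrow\mathcal B_\gamma$. In the Hilbert–Schmidt norm,

$$\|\mathcal B_\gamma-\mathcal B_\downarrow\|_2^2\le2CZ_B\int n^2 .$$

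If the path visits $\emptyset$, then $n\le dr$, and the time spent outside $\emptyset$ is at most $\int U/(4\mu N)$. If it does not, then $\int U\ge2\mu\beta N$. In both cases $N\int n^2\le c\,2^re^{\frac12\int U}$. Equation (A3) now yields

$$\sum_\gamma|w_\gamma|\,\|\mathcal B_\gamma-\mathcal B_\downarrow\|_2\le c\sqrt{Z_B/N}.\tag{A5}$$

We use an elementary fact. If $\|\Xi-\Xi_0\|_2\le\xi\|\Xi_0\|_2$, then the normalized operators $\Xi\Xi^\dagger$ and $\Xi_0\Xi_0^\dagger$ differ by at most $4\xi$ in trace norm.

Take $\Xi$ to be the operator (A2) at $\ell=\beta/2$, and $\Xi_0=e^{-\beta H_*/2}\otimes\mathcal B_\downarrow$. Jensen's inequality gives $\langle\emptyset|e^{-\beta H_*}|\emptyset\rangle\ge1$, so $\|\Xi_0\|_2^2\ge Z_B$. By Eq. (A5), the Gibbs state is within $cN^{-1/2}$ of $\rho_*\otimes\rho_B^{(-N/2)}$, where $\rho_*\propto e^{-\beta H_*}$.

Finally, by cyclicity, $\mathrm{Tr}[(1-|\emptyset\rangle\langle\emptyset|)e^{-\beta H_*}]$ is a sum over closed paths, weighted by the fraction of time spent outside $\emptyset$. Equations (A1) and (A3) bound it by $c/N$. Hence $\|\rho_*-|\emptyset\rangle\langle\emptyset|\|_1\le cN^{-1/2}$, which proves Theorem 1(a).

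## APPENDIX B: PREPARATION BY A PROJECTIVE MEASUREMENT

Use the unnormalized vector $|\psi\rangle=\sum_Yz^Y|Y\rangle$, where $z^Y=\prod_{i\in Y}z_i$. Since $|z^Y|\le1$, Eq. (A5) also bounds $\|\langle\psi|\Xi-\langle\psi|\Xi_0\|_2$. Moreover,

$$\|\langle\psi|\Xi_0\|_2\ge|F|\sqrt{Z_B},\qquad F=\langle\psi|e^{-\beta H_*/2}|\emptyset\rangle .$$

It therefore suffices to show that cancellations cannot make $F$ small.

Let $P(u)=\langle\emptyset|e^{-uH_*}|\emptyset\rangle$. This function is convex, and $1\le P\le c$ on $[0,\beta]$ by Appendix A. It is therefore Lipschitz on $[\beta/4,\beta/2]$, uniformly in $N$.

Paths from $\emptyset$ that reach the all-up state have $r\ge N/d$, so by Eq. (A3) they contribute $o(1)$. Cutting at the last departure from $\emptyset$ gives

$$F=P(\beta/2)+\int_0^{\beta/2}P(\beta/2-u)\,Q(u)\,du+o(1).$$

Here $Q(u)$ is the signed weight, including the final factor $\bar z^Y$, of paths that leave $\emptyset$ at time zero and remain at $\nu\ge1$ until time $u$. The bound on unfinished excursions and Eq. (A1) give $\int_0^\infty|Q(u)|e^{\mu Nu}du\le c$. Consequently

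$$F=P(\beta/2)\Big(1+\int_0^\infty Q(u)\,du\Big)+o(1).$$

By Eq. (A4), paths with a nonfresh jump contribute $O(1/N)$ to this integral. Let $I_j$ be the contribution of paths with exactly $j$ jumps, all fresh. Then $|I_j|\le(b/\mu)^j/j!$.

Fix $j$. The tuples $(X_1,\dots,X_j)$ with an overlap have total amplitude $O(N^{j-1})$, while the holding times give $O(N^{-j})$. Such tuples may thus be removed or added with error $O(1/N)$.

For disjoint sets, jump $i$ raises a nonempty set $Y_i\subset X_i$ of size $y_i$, with amplitude $-\langle Y_i|V_{X_i}|\emptyset\rangle$. The following holding time integrates to $[aN(y_1+\dots+y_i)+O(1)]^{-1}$. Symmetrize using

$$\sum_{\pi\in S_j}\prod_{i=1}^j\frac1{y_{\pi(1)}+\dots+y_{\pi(i)}}=\prod_{i=1}^j\frac1{y_i}.$$

This gives $I_j=(-\zeta)^j/j!+O(1/N)$, where

$$\zeta=\sum_X\sum_{\emptyset\ne Y\subset X}\frac{\langle Y|V_X|\emptyset\rangle\,\bar z^Y}{aN|Y|},\qquad|\zeta|\le\frac{2^dv}a .$$

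The bound on $|I_j|$ allows us to sum over $j$. Thus $F=P(\beta/2)e^{-\zeta}+o(1)$, uniformly in the $z_i$, and $|F|$ is bounded below. This proves Theorem 1(b).

## APPENDIX C: DYNAMICS FROM THE CORRELATED STATE

### 1. Two changes of frame

The error in Eq. (3) does not grow under the evolution, so we omit it. Displace each mode by the classical trajectory

$$b_k^{\rm cl}(t)=\frac{Ng_k}{\omega_k}\big[(1+s)e^{-i\omega_kt}-s\big].$$

This leaves the reduced state unchanged. The bath now starts in $\rho_B^{(0)}$, and up to a scalar the Hamiltonian is

$$N\kappa(t)M+V+\chi M^2+H_B+2MB .$$

Call an operator *intensive* if it is $1/N$ times a sum of terms with bounded support size and bounded strength per atom. Intensive operators are bounded, and their charge components are intensive. If $u$ and $u'$ are intensive, so is $N[u,u']$.

The operator $S$ is intensive, and $[S,M]=-x$, where $x=(V-V_0)/(N\kappa)$. Next transform the state by $e^{S(t)}$. Since $\dot S$ commutes with $S$, Taylor's formula gives the Hamiltonian

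$$N\kappa M+V_0+\chi M^2+H_B+2MB-2x(B+\chi M)+A+E,$$

where

$$A=[S,V_0]+\tfrac12[S,V-V_0]+i\dot S+\chi\big(x^2-[M,x]\big).$$

The remainder has the form $E=E_1+E_2B+E_3M$, with atomic operators satisfying $\|E_i\|\le c/N$. To see this, note that $\mathrm{ad}_S^jM$ and $\mathrm{ad}_S^jV$ have norm at most $cN^{1-j}$. Also $\|\mathrm{ad}_S^3(M^2)\|\le c/N$ and $\frac12\mathrm{ad}_S^2(M^2)=x^2+\frac12\{M,\mathrm{ad}_S^2M\}$.

The charge-zero part of $A$ is the operator $A_0$ of Eq. (6). We thus write the Hamiltonian as $H_{\rm eff}+R+E$, where

$$H_{\rm eff}=N\kappa M+\chi M^2+H_B+2MB+V_0+A_0,\qquad R=-2x(B+\chi M)+A-A_0 .$$

The term $V_0+A_0$ commutes with the rest of $H_{\rm eff}$, and the rest generates $\mathcal E_t$. Evolution under $H_{\rm eff}$ therefore gives Eq. (7). It remains to control $R$, whose size in the relevant states is $N^{1/2}$.

### 2. Removing the oscillating terms

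Purify the transformed initial state, and let $\Psi(t)$ be its evolution under $H_{\rm eff}$. Put $B_j=(i\,\mathrm{ad}_{H_B})^jB$ for $j=0,1,2$.

Consider a product of $N^p$, a smooth bounded function of time, some intensive operators, and $e$ factors chosen from $M,B_0,B_1,B_2$. Assign it the *order* $p+e/2$. A sum of boundedly many such products is assigned their largest order. Only $e\le3$ occurs below. We need three facts.

(i) An operator $Z$ of order $p$ satisfies $\|Z\Psi(t)\|\le cN^p$. Indeed, the conjugate of $S(0)$ by $(M+i\sqrt N)^3$ is bounded, because $S(0)$ changes $M$ by at most $d$. The factor $e^{S(0)}$ therefore preserves Eq. (5). Under $H_{\rm eff}$, $M$ is conserved, and $B_j(t)$ is a free Gaussian field plus a bounded multiple of $M$.

(ii) The commutator of operators of orders $p$ and $p'$ has order at most $p+p'-\frac12$. This follows from the Leibniz rule. For intensive $u,u'$, both $N[u,u']$ and $[M,u]$ are intensive, and $[B_j,B_{j'}]$ is a number.

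(iii) The map $\mathcal DZ=i\dot Z-[H_{\rm eff}-N\kappa M,Z]$ preserves charge and raises the order by at most $\frac12$. Indeed, $H_B$ only turns $B_j$ into $B_{j+1}$, and the other terms have order at most 1.

For an operator $F$ with charge components $F_q$, define

$$\mathcal GF=-\frac1{N\kappa}\sum_{q\ne0}\frac{F_q}q,\qquad\text{so that}\qquad-N\kappa[M,\mathcal GF]=F-F_0 .$$

The operator $R$ has order $\frac12$ and no charge-zero part. Set

$$Z_1=\mathcal GR,\qquad F=RZ_1-\mathcal DZ_1,\qquad Z_2=\mathcal GF .$$

Their orders are $-\frac12$, $0$ and $-1$. Direct substitution gives

$$(i\partial_t-H_{\rm eff}-R)(1+Z_1+Z_2)\Psi=(-F_0+\mathcal DZ_2-RZ_2)\Psi .$$

The last two terms have order $-\frac12$. In the first, opposite charges combine into commutators:

$$F_0=(RZ_1)_0=\frac1{N\kappa}\sum_{q\ge1}\frac{[R_q,R_{-q}]}q .$$

By (ii), this also has order $-\frac12$. By (i), $\|E(1+Z_1+Z_2)\Psi\|$ and $\|(Z_1+Z_2)\Psi\|$ are both $O(N^{-1/2})$. Duhamel's formula now shows that the exact transformed state differs from $\Psi(t)$ by $O(N^{-1/2})$ on $[0,T]$. This proves Theorem 2.

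## APPENDIX D: OBSERVABLES

Equation (4) implies

$$\mathrm{Tr}\big(O_q\mathcal E_t[\rho]\big)=e^{iqN\Phi-q^2\Gamma}\,\mathrm{Tr}\big(O_q\,e^{iq\theta(2J_z+q)}\rho\big).\tag{D1}$$

Conjugation by $e^{S}$ changes a local operator by $O(1/N)$. So does $\mathcal U(t)$ when $t=O(1/N)$. At such times $\Phi=Ct+O(t^3)$, $\theta=\chi t+O(t^3)$ and $\Gamma=O(t^2)$. Inserting $2J_z=sN+2M$ and using Eq. (5) gives Eq. (8).

For the factorized state, we use the exact Heisenberg equation

$$B(t)=B_{\rm free}(t)-\int_0^tD(t-t')J_z(t')\,dt',\qquad D(t)=\sum_k4|g_k|^2\sin\omega_kt,\tag{D2}$$

where $|D(t)|\le c|t|$. Let $\Psi_0$ purify the initial state. Then $\|B(t)\Psi_0\|\le c(1+Nt^2)$ and $\|M(t)\Psi_0\|\le c(\sqrt N+Nt)$. For $t=O(1/N)$, the derivative of $e^{-iqs\chi Nt}\langle O_q\rangle_t$ is therefore $O(\sqrt N)$. This gives Eq. (8) with $C$ deleted.

For $V=\omega_0J_z+\delta J_x$ and $s=0$,

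$$S=\frac{i\delta J_y}{NK},\qquad A_0=\frac{\delta^2J_z}{2NK}+\frac{\chi\delta^2(\mathbf J^2-J_z^2)}{2N^2K^2}.$$

On the coherent state along $x$, $e^{S(0)}$ acts as the identity and $A_0$ as a scalar, up to $O(N^{-1/2})$. Equation (D1) with $O_1=\sigma_1^+$ then gives Eq. (9).

For the state along $y$, the maps $\mathcal E_t$ and $\mathcal U$ conserve $J_z$, and $e^{\pm S}$ changes it by $O(1)$. The error in Eq. (7) contributes at most $cN^{1/2}$ to $\langle J_z\rangle$, which is the first population bound.

For the factorized state with $\chi=0$, we have

$$\dot J_z=\delta J_y,\qquad\dot J_y=(\omega_0+2B)J_x-\delta J_z .$$

Thus $\|J_z(t)\Psi_0\|\le c(\sqrt N+Nt)$, and Eq. (D2) gives

$$\big|\langle J_y\rangle_t-N/2\big|\le cN\big(t+\sqrt N\,t^3+Nt^4\big).$$

The right side is below $N/4$ up to $t=c_0N^{-1/4}$, for a small constant $c_0$. At that time $|\langle J_z\rangle|\ge|\delta|c_0N^{3/4}/4$.

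## APPENDIX E: DYNAMICS WITH PULSES

Let $f(t)=\pm1$ be the switching function of a train of $\pi$ pulses, set to zero outside the train, and let $\hat f(\omega)=\int fe^{i\omega t}dt$. As in Ref. [1], the Magnus series terminates. In the frame of the pulses and the interaction picture of the bath, the propagator is

$$e^{-i\vartheta J_z^2}\,e^{-iJ_zQ},\qquad Q=\int f(t)\,[\omega_0+2B(t)]\,dt,\qquad\vartheta=-\iint_{t>t'}f(t)f(t')D(t-t').\tag{E1}$$

For the bath state $\rho_B^{(l)}$, the element $\sigma_{mn}$ is multiplied by

$$e^{-i\varphi(m-n)-i\vartheta(m^2-n^2)-\Gamma_f(m-n)^2},\qquad\Gamma_f=\frac12\int_0^\infty G\omega e^{-\omega/\omega_c}\coth\frac{\beta\omega}2\,|\hat f(\omega)|^2d\omega,\tag{E2}$$

with a real $\varphi$.

### 1. Lower bound for $\pi$ pulses

For the Ohmic bath, $D(t)=2G\omega_c^3t/(1+\omega_c^2t^2)^2$. Let $\hat D(\omega)=2\int_0^\infty D(t)\cos\omega t\,dt$. This function is bounded, and two integrations by parts give $\hat D(\omega)=-[4G\omega_c^3+o(1)]/\omega^2$ at large $|\omega|$. Furthermore,

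$$\vartheta=-\frac1{4\pi}\int\hat D(\omega)\,|\hat f(\omega)|^2d\omega .$$

On any bounded frequency interval, $\int|\hat f|^2\le c\,\Gamma_f$. Splitting the integral at a large fixed frequency therefore gives

$$|\vartheta|+\Gamma_f\ge c\int\frac{|\hat f(\omega)|^2}{1+\omega^2}\,d\omega .$$

Let $\phi(t)$ be $f(t)$ times the distance from $t$ to the nearest pulse or endpoint. Then $\int f\phi\ge T^2/[4(N_d+1)]$, while $\int(\phi^2+\dot\phi^2)\le c$. The Cauchy–Schwarz inequality in Fourier space yields

$$|\vartheta|+\Gamma_f\ge\frac c{(N_d+1)^2}.\tag{E3}$$

Now suppose $\mathrm{err}\le1/10$. Testing the states $(|m\rangle+|n\rangle)/\sqrt2$ shows that every factor in Eq. (E2) is within $1/10$ of 1. The choice $m-n=N$ gives $\Gamma_f\le c/N^2$.

Parseval's identity gives $|\vartheta|\le c_\Omega\Gamma_f+cT/\Omega^2$ for every $\Omega\ge1$, where $c_\Omega$ depends on $\Omega$. Hence $|2\vartheta|\le\pi$ for large $N$.

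Take $m_0=0$ or $\frac12$, according to the parity of $N$. Comparing the pairs $(m_0+j,m_0)$ and $(m_0,m_0-j)$ shows that $2\vartheta j^2$ is within $1/4$ of $2\pi\mathbb Z$ for $1\le j\le(N-1)/2$. Induction over $j=1,2,4,\dots$ gives $|2\vartheta j^2|\le1/4$, because each step multiplies this number by only 4. Thus $|\vartheta|\le c/N^2$, and Eq. (E3) implies $N_d\ge cN$.

### 2. Reduction to twists

Divide $[0,T]$ into $n_b$ blocks of length $\tau$. In each block apply UDD with an even number $p$ of pulses. Its switching function integrates every polynomial of degree below $p$ to zero [12]. One extra rotation before each block can replace $J_z$ by $J_{\mathbf n}=\mathbf n\cdot\mathbf J$, for any unit vector $\mathbf n$.

In Eq. (E1), every block has the same twist $\vartheta$, and $|\vartheta|\le c\tau^3$. We also have $|\hat f(\omega)|\le\tau(|\omega|\tau)^p/p!$ and $\langle B(t)\rangle=-lK(t)$. Hence $\langle Q^2\rangle^{1/2}\le cN\tau^{p+1}$ in every state $\rho_B^{(l)}$.

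Replace each block by $e^{-i\vartheta J_{\mathbf n}^2}$. These operators leave the bath state unchanged, so a telescoping sum bounds the total replacement error by

$$n_b\cdot\frac N2\cdot cN\tau^{p+1}\le cN^2n_b^{-p}.\tag{E4}$$

For $p=2$ and a fixed axis, the sequence is CPMG. Its twists contribute a further error of at most $cn_b|\vartheta|N^2\le cN^2/n_b^2$. This completes Theorem 3(a).

### 3. Cancelling the twists

We claim that for every $r\ge0$ there are axes $\mathbf n_1,\dots,\mathbf n_L$, independent of $N$ and $\vartheta$, such that

$$W(\vartheta)=\prod_{j=1}^Le^{-i\vartheta J_{\mathbf n_j}^2}=\text{a scalar phase}+O\big(N^{r+2}|\vartheta|^{r+1}\big).\tag{E5}$$

Write the formal series $\ln W=\sum_{j\ge1}\vartheta^jL_j$. Each $L_j$ is a combination of nested commutators of $j$ quadratics. It is therefore a polynomial in $\mathbf J$ of degree at most $j+1$, with coefficients independent of $N$.

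Suppose $L_1,\dots,L_r$ commute with $\mathbf J$, which is vacuous for $r=0$. We use the theorem of Seymour and Zaslavsky [17]. On a path-connected space with a probability measure of full support, any finite family of continuous integrable functions has a finite point set whose uniform average equals their means.

Apply this to the rotation group acting on polynomials of degree at most $r+2$. It gives finitely many rotations $g$ for which $\sum_ggL_{r+1}g^{-1}$ is rotation invariant. The concatenated sequence $\prod_ggWg^{-1}$ has this sum as its coefficient of order $r+1$. Its lower coefficients are multiples of the previous ones. By induction, any prescribed number of coefficients can be made to commute with $\mathbf J$. They are then scalars for spin $N/2$.

To bound the remainder we use the commutator method of Ref. [18]. The generator $iW'W^\dagger$ is a sum of $L$ quadratics, each conjugated by a string of twists. Expand these conjugations from the inside outward, keeping total order below $r$. The polynomial part is the scalar $i\sum_{j\le r}j\vartheta^{j-1}L_j$.

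Each remainder is $\vartheta^r$ times a bounded integral of unitary conjugates of a nested commutator of $r+1$ quadratics. Its norm is at most $c|\vartheta|^rN^{r+2}$. Integration over $\vartheta$ proves Eq. (E5).

Finally, repeat this list of axes periodically, with $n_b$ the smallest multiple of $L$ exceeding $N^{1/3+\eta}$. Equations (E4) and (E5) give

$$\mathrm{err}\le cN^2n_b^{-p}+c\,n_bN\big(N/n_b^3\big)^{r+1}.$$

Choose $p=10$ and $3\eta(r+1)\ge7/3+\eta$. Both terms are then $O(1/N)$, and the sequence contains at most $11n_b+1$ pulses. This proves Theorem 3(b).
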